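\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\agw}{\alpha_{\mathrm{GW}}}
\newcommand{\SDP}{\mathrm{SDP}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Rounding Small-Dimensional Max-Cut Solutions with One Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang, Ghoshal and Lee proved that a $d$-dimensional solution of the Max-Cut
semidefinite program with triangle inequalities can be rounded with ratio
$\agw+2^{-O(d)}$, where $\agw$ is the Goemans--Williamson constant. We give a
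short elementary proof, with the explicit gain $10^{-6}\cdot16^{-d}$. The
triangle inequalities forbid obtuse angles, so a volume argument of Danzer and
Gr\"unbaum leaves room for only $2^d$ distinct vectors. Our algorithm rounds by
a random hyperplane and then changes the label of at most one of these vectors,
chosen without looking at the graph. The gain comes from one estimate on a
one-dimensional Gaussian, and the guarantee holds for each edge separately.
\end{abstract}

\section{Introduction}

In Max-Cut, the input is a graph $G=(V,E)$ with nonnegative weights $w_{ij}$,
and the task is to label the vertices by $\pm1$ so that the edges with
differently labeled endpoints weigh as much as possible. Goemans and
Williamson~\cite{GW95} relax the labels to unit vectors $v_i$, with objective
\[
  \SDP:=\sum_{ij\in E}w_{ij}\,\frac{1-\ip{v_i}{v_j}}{2},
\]
and recover labels as $\sgn\ip{g}{v_i}$ for a standard Gaussian vector $g$. Two
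vectors at angle $\theta$ are separated with probability $\theta/\pi$, so the
expected cut is at least $\agw\cdot\SDP$, where
\[
  \agw:=\min_{0<\theta\le\pi}\frac{\theta/\pi}{(1-\cos\theta)/2}=0.87856\ldots
\]
Under the Unique Games Conjecture, no larger constant is attainable on all
instances~\cite{KKMO07}. Special instances allow more. For maximum degree
$\Delta$, Feige, Karpinski and Langberg~\cite{FKL02} gained
$\Omega(\Delta^{-4})$. Later work raised this to
$\Omega(1/(\Delta^2\log\Delta))$~\cite{HK23} and then to
$\Omega(1/(\Delta\log\Delta))$~\cite{BGH26}.

\paragraph{Low-dimensional SDP solutions.}
Another way to restrict the instance is to require that the vectors lie in
$\R^d$. Avidor and Zwick~\cite{AZ05} gave roundings that beat $\agw$ for $d=2$
(a case first settled by Goemans) and for $d=3$. They asked about every fixed
$d$, both for the basic relaxation and in the presence of the \emph{triangle
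inequalities}
\begin{equation}\label{eq:triangle}
  \|p-q\|^2+\|q-r\|^2\ \ge\ \|p-r\|^2
  \qquad\text{for all }p,q,r\in\{\pm v_i: i\in V\}.
\end{equation}
Chang, Ghoshal and Lee~\cite{CGL26} answered the second question with a gain of
$2^{-O(d)}$. Their proof rests on an anti-concentration theorem for sums of
Gaussian signs, an earlier form of which appeared in~\cite{Woo26}. Its shortest
version uses the arcsine series, positivity of tensor powers, and a net on the
sphere. The theorem is then extended to weighted sums, inserted into a
conditional second-moment computation, and converted into a gain for local
search.

\paragraph{Our result.}
We prove the main theorem of~\cite{CGL26} without any of these steps, in a form
that is explicit and holds pair by pair.

\begin{theorem}[Main Theorem]\label{thm:main}
Given unit vectors $\{v_i\}_{i\in V}$ in $\R^d$ that satisfy
\eqref{eq:triangle}, a randomized polynomial-time algorithm finds labels
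$y\in\{\pm1\}^V$ such that
\[
  \Pr[y_i\ne y_j]\ \ge\ \bigl(\agw+10^{-6}\cdot16^{-d}\bigr)\,
  \frac{1-\ip{v_i}{v_j}}{2}
  \qquad\text{for all }i,j\in V.
\]
Hence, for any graph on $V$ with nonnegative weights, the expected weight of the
cut is at least $(\agw+10^{-6}\cdot16^{-d})\cdot\SDP$.
\end{theorem}

The geometric ingredient is a theorem of Danzer and Gr\"unbaum~\cite{DG62},
whose short proof we reproduce. It is standard to read \eqref{eq:triangle} as a
ban on obtuse angles; see, for example,~\cite{DV14}. The rounding descends
from~\cite{FKL02}. That paper introduced the flipping of vertices near the
hyperplane, the focus on edges near the worst angle, and the use of
\eqref{eq:triangle} to control pairs of neighbors. Our Lemma~\ref{lem:gain} is
in the spirit of its analysis and leads to the same fourth-power rate.
Ghosh~\cite{Gho26} uses a related estimate on Gaussian boundary crossings. He
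also protects the other edges, as we do, by activating flips with only a small
constant probability. What we add is the observation that the
Danzer--Gr\"unbaum bound makes the anti-concentration theorem unnecessary, and
a rounding step simple enough to analyze one pair at a time.

As in~\cite{CGL26}, the argument also covers solutions whose dimension is small
only in each neighborhood (Section~\ref{sec:local}). We do not reprove the
anti-concentration theorem itself, and we do not address the basic relaxation:
our proof relies on the hypothesis that \eqref{eq:triangle} holds exactly.

\subsection{Technical overview}

The proof has a counting step and a rounding step.

\paragraph{1. There are few distinct vectors.}
Let $U$ be the set of distinct vectors in the solution. Shrink the convex hull
of $U$ by a factor of two toward each point of $U$. In the absence of obtuse
angles, these copies do not overlap. Each takes up at least a $2^{-d}$ fraction
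of the hull, so $N:=|U|\le2^d$. It therefore suffices to gain $\Omega(N^{-4})$.

\paragraph{2. One random flip helps every critical pair.}
Call a pair \emph{critical} if its angle is near the worst one for hyperplane
rounding. The other pairs have constant slack. For a critical pair $(u,v)$,
consider the event that the projection of $g$ onto the plane of $u$ and $v$
falls in a certain square of side $\eps$ near the origin. On this event $u$ and
$v$ have the same label, so flipping $u$ gains a full unit on the pair $(u,v)$.
The same flip costs any other critical pair $(u,z)$ only $O(\eps)$ in
expectation. Indeed, either $z$ leans toward $v$ and tends to share its label,
or $z$ is far from the plane and its label is nearly a fair coin. If $(u,v)$ is
chosen at random, each critical pair is thus helped by $1$ for one choice and
hurt by $O(\eps)$ for $O(N)$ choices. Taking $\eps$ to be a small multiple of
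$1/N$ leaves a net gain.

\section{Key Geometric Bound}

Since $\|p-q\|^2+\|q-r\|^2-\|p-r\|^2=2\ip{p-q}{r-q}$, the constraints
\eqref{eq:triangle} imply that all $u,v,z$ in $U:=\{v_i:i\in V\}$ satisfy
\begin{align}
  \ip{v-u}{z-u}&\ge0, \label{eq:minus}\\
  \ip{v+u}{z+u}&\ge0. \label{eq:plus}
\end{align}
We use \eqref{eq:minus} in this section and \eqref{eq:plus} in the next.

\begin{theorem}[Danzer--Gr\"unbaum~\cite{DG62}]\label{thm:dg}
If a finite set $U\subset\R^d$ satisfies \eqref{eq:minus} for all
$u,v,z\in U$, then $|U|\le2^d$.
\end{theorem}

\begin{proof}
Assume $|U|\ge2$. Passing to the affine hull of $U$ can only decrease $d$, so we
may assume that the convex hull $K$ of $U$ has positive volume. For $u\in U$,
the set $K_u:=\frac12(K+u)$ is contained in $K$ and has volume $2^{-d}\vol K$.

Fix distinct $u,v\in U$. Inequality \eqref{eq:minus} is affine in $z$, so it
holds for all $z\in K$. Hence every point $p=\frac12(z+u)$ of $K_u$ satisfies
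\[
  \Bigl\langle p-\frac{u+v}{2},\,u-v\Bigr\rangle=\frac12\ip{z-v}{u-v}\ \ge\ 0 .
\]
Exchanging $u$ and $v$ gives the opposite inequality for $p\in K_v$. So
$K_u\cap K_v$ lies in a hyperplane and has volume zero. Adding up the volumes
gives $|U|\cdot2^{-d}\vol K\le\vol K$.
\end{proof}

\section{Simplified Algorithm}

Throughout, $g$ is a standard Gaussian vector and $x_u:=\sgn\ip{g}{u}$ for each
unit vector $u$. Ties have probability zero and are ignored.

\subsection{The Rounding Scheme}

A pair $(u,v)$ of unit vectors is \emph{critical} if
$-\frac45\le\ip{u}{v}\le-\frac12$. For such a pair, let $e_1:=u$, and let $e_2$
be the unit vector in the direction of $v-\ip{u}{v}u$. Given
$0<\eps\le\frac1{20}$, define
\[
  R(u,v):=\bigl\{g:\ 0<\ip{g}{e_1}<\eps,\ \ 2\eps<\ip{g}{e_2}<3\eps\bigr\}.
\]
The two coordinates are independent standard normals. So
$\beta:=\Pr[g\in R(u,v)]$ is the same for all critical pairs, and
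\begin{equation}\label{eq:beta}
  \beta\ \ge\ \eps^2\cdot\frac{e^{-5\eps^2}}{2\pi}\ \ge\ \frac{\eps^2}{7}.
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1: hyperplane rounding with one flip}
\begin{enumerate}
\item Let $U$ be the set of distinct input vectors, $N:=|U|$, and
      $\eps:=1/(20N)$.
\item Sample $g$, and set $y_u:=x_u$ for all $u\in U$.
\item Independently, draw a uniformly random pair $(u,v)\in U\times U$ and toss
      a coin that shows heads with probability $1/200$.
\item If the coin shows heads, $(u,v)$ is critical, and $g\in R(u,v)$, set
      $y_u:=-x_u$.
\item Give each vertex $i$ the label of its vector $v_i$.
\end{enumerate}
\end{minipage}}
\end{center}

The algorithm runs in polynomial time, in the usual model of real arithmetic
and Gaussian sampling. We first record the slack that hyperplane rounding has
on pairs that are not critical.

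\begin{claim}\label{cl:gw}
Let $u,z$ be unit vectors and $s:=(1-\ip{u}{z})/2$. Then
$\Pr[x_u\ne x_z]\ge\agw\, s$. If $(u,z)$ is not critical, then
$\Pr[x_u\ne x_z]\ge0.8835\,s$.
\end{claim}

\begin{proof}
Assume $u\ne z$, and let $\theta$ be their angle. The probability is
$\theta/\pi$~\cite{GW95}, so its ratio to $s$ is
$F(\theta):=2\theta/(\pi(1-\cos\theta))\ge\agw$. On $(0,\pi)$, the derivative
$F'$ has the sign of $\tan(\theta/2)-\theta$. This function is convex and
vanishes at $0$. It is negative at $\theta_0:=2\pi/3$ and positive at
$\theta_1:=\arccos(-4/5)$. So $F$ decreases on $(0,\theta_0]$ and increases on
$[\theta_1,\pi]$. The critical angles form the interval $[\theta_0,\theta_1]$,
and $F(\theta_0)=8/9$ and $F(\theta_1)=0.88351\ldots$
\end{proof}

\subsection{Expected local gain}

Flipping the label of $u$ changes the indicator $\one[x_u\ne x_z]$ by exactly
$x_ux_z$. The next lemma adds up this change over the possible choices of $v$.

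\begin{lemma}[Expected local gain]\label{lem:gain}
Let $u\in U$, and let $C\subseteq U$ consist of at most $1/(20\eps)$ vectors,
each forming a critical pair with $u$. Then, for every $z\in C$,
\[
  \sum_{v\in C}\E\bigl[x_ux_z\cdot\one[g\in R(u,v)]\bigr]\ \ge\ \frac{\beta}{2}.
\]
\end{lemma}

\begin{proof}
We show that $\E[x_ux_z\mid g\in R(u,v)]$ equals $1$ for $v=z$ and is at least
$-10\eps$ for every $v\in C$. The sum is then at least
$\beta(1-10\eps|C|)\ge\beta/2$.

Fix $v\in C$. With $e_1,e_2$ as in the definition of $R(u,v)$, write
\[
  u=e_1,\qquad v=-ae_1+be_2,\qquad z=-a'e_1+b'e_2+z^\perp,
\]
where $z^\perp$ is orthogonal to $e_1$ and $e_2$. Both pairs are critical, so
$a,a'\in[\frac12,\frac45]$ and $b=\sqrt{1-a^2}\ge\frac35$. By \eqref{eq:plus},
\[
  0\ \le\ (1-a)(1-a')+bb'\ \le\ \tfrac14+bb',
  \qquad\text{so}\qquad b'\ge-\tfrac5{12}>-\tfrac12 .
\]
Condition on any values $g_1=\ip{g}{e_1}\in(0,\eps)$ and
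$g_2=\ip{g}{e_2}\in(2\eps,3\eps)$. Then $x_u=1$ and
\[
  x_z=\sgn(m+\sigma\xi),\qquad m:=-a'g_1+b'g_2,\qquad\sigma:=\|z^\perp\|,
\]
where $\xi$ is a standard normal. The expectations below are over $\xi$.

\emph{Case 1: $b'\ge\frac12$.} Here $m>-\eps+\frac12\cdot2\eps=0$, so
$\E[x_z]\ge0$ by the symmetry of $\xi$. If $z=v$, then $b'=b\ge\frac35$ and
$\sigma=0$, so we are in this case and $x_z=1$.

\emph{Case 2: $|b'|<\frac12$.} Here $|m|<3\eps$ and
$\sigma^2>1-\frac{16}{25}-\frac14>0.3^2$, so $|m|/\sigma<10\eps$. On the
symmetric event $|\xi|>10\eps$ we have $x_z=\sgn\xi$, so this event contributes
zero to $\E[x_z]$. Since the normal density is below $\frac12$, we get
$\E[x_z]\ge-\Pr[|\xi|\le10\eps]\ge-10\eps$.
\end{proof}

\subsection{From local gain to the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~1. Fix $u,z\in U$, and let $s:=(1-\ip{u}{z})/2\in[0,1]$. By
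Theorem~\ref{thm:dg} we have $N\le2^d$, so it suffices to show that
$\Pr[y_u\ne y_z]\ge(\agw+10^{-6}N^{-4})\,s$.

\emph{Case 1: $(u,z)$ is not critical.} The coin is independent of $g$, and
$y=x$ when it shows tails. By Claim~\ref{cl:gw},
\[
  \Pr[y_u\ne y_z]\ \ge\ 0.995\cdot0.8835\,s\ \ge\ 0.879\,s\ \ge\
  (\agw+10^{-6})\,s .
\]

\emph{Case 2: $(u,z)$ is critical.} Let $f_u$ and $f_z$ be the indicators that
the labels of $u$ and $z$ are flipped. At most one label is flipped, so
\[
  \Pr[y_u\ne y_z]=\Pr[x_u\ne x_z]+\E[x_ux_zf_u]+\E[x_ux_zf_z].
\]
Let $C:=\{v\in U:(u,v)\text{ is critical}\}$. It contains $z$ and has at most
$N=1/(20\eps)$ elements. Lemma~\ref{lem:gain} gives
\[
  \E[x_ux_zf_u]
  =\frac{1}{200N^2}\sum_{v\in C}\E\bigl[x_ux_z\cdot\one[g\in R(u,v)]\bigr]
  \ \ge\ \frac{\beta}{400N^2},
\]
and the same bound holds for $f_z$. By \eqref{eq:beta}, $\beta\ge1/(2800N^2)$.
Together with Claim~\ref{cl:gw} and $s\le1$, this yields
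\[
  \Pr[y_u\ne y_z]\ \ge\ \agw\,s+\frac{1}{560000\,N^4}
  \ \ge\ \bigl(\agw+10^{-6}N^{-4}\bigr)\,s .
\]

The bound on the expected cut follows by multiplying by the weights and summing
over the edges.
\end{proof}

\subsection{Extension to local dimension}\label{sec:local}

The proof of Theorem~\ref{thm:main} is complete. We close with the extension
noted in~\cite{CGL26}, in which the ambient dimension is arbitrary. Here the
vertices flip independently. As in~\cite{BGH26}, the gain from single flips is
of first order and outweighs the second-order loss from simultaneous flips.

\begin{theorem}[Local dimension]\label{thm:local}
Let the unit vectors $\{v_i\}_{i\in V}$ satisfy \eqref{eq:triangle}, and suppose
that $\{v_j:ij\in E\}$ spans at most $d$ dimensions for each $i$. Then a
randomized polynomial-time algorithm finds a cut of expected weight at least
$(\agw+10^{-7}\cdot16^{-d})\cdot\SDP$.
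\end{theorem}

\begin{proof}
Let $C_i$ be the set of distinct vectors $v_j$ such that $ij\in E$ and
$(v_i,v_j)$ is critical. Put $D:=\max(1,\max_i|C_i|)$, so that $D\le2^d$ by
Theorem~\ref{thm:dg}. Set $\eps:=1/(20D)$ and $q:=1/(400D^2)$.

Start from the labels $x_i:=x_{v_i}$. Independently of $g$ and of the other
vertices, each vertex $i$ picks at most one \emph{partner}, taking each
$v\in C_i$ with probability $q$. It flips its label if it has a partner $v$ and
$g\in R(v_i,v)$. Let $f_i$ be the indicator of this flip.

A vertex has a partner with probability at most $qD\le1/400$. So with
probability at least $0.995$, neither endpoint of a given edge has a partner,
and Case~1 in the proof of Theorem~\ref{thm:main} applies to the edges that are
not critical.

On a critical edge $ij$, the cut indicator changes by
$x_ix_j(f_i+f_j-2f_if_j)$. By Lemma~\ref{lem:gain}, both $\E[x_ix_jf_i]$ and
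$\E[x_ix_jf_j]$ are at least $q\beta/2$. The choice of a partner by $j$ is
independent of $f_i$, so $\E[f_if_j]\le(qD\beta)(qD)=q\beta/400$. By
\eqref{eq:beta}, the probability of cutting $ij$ therefore rises by at least
$0.995\,q\beta\ge10^{-7}D^{-4}\ge10^{-7}\cdot16^{-d}$. Apply Claim~\ref{cl:gw}
and sum over the edges as before.
\end{proof}

\end{document}
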